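\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{IntroSurf}{Theorem~\ref{thm:surfaces}}
\newtheorem*{IntroDich}{Theorem~\ref{thm:dichotomy}}
\newtheorem*{IntroClass}{Theorem~\ref{thm:classification}}
\newtheorem*{IntroNoGo}{Theorem~\ref{thm:noQuillen}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{\sc Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Li}{\widetilde{\mathfrak{L}}}
\newcommand{\RR}{\widetilde{\mathrm{R}}}
\newcommand{\sLi}{s\mathcal{L}_\infty}
\newcommand{\APL}{\mathrm{A_{PL}}}
\newcommand{\CPL}{\overline{\mathrm{C}}_{\mathrm{PL}}}
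\newcommand{\cO}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Heis}{\mathbf{H}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator*{\colim}{colim}

\title{The range of higher Lie theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the Quillen--Sullivan correspondence does not extend to non-nilpotent spaces, either on objects or on homotopy theories. A surface of genus at least two shares its Lie model, its Sullivan model and its integral $E_\infty$-cochains with infinitely many finite aspherical $2$-complexes, no two of which are linked by rational homology equivalences. In higher even dimensions, a once-stabilized closed oriented manifold is determined by its Lie model if and only if its first Betti number vanishes. For the simplest cohomology rings where this failure occurs, we classify the rational homology types of finite complexes by Hermitian forms over a ring of rational functions; the Lie model retains only the value of the form at one point. Finally, we show that the rational homology localization of connected spaces is not equivalent to any full subcategory of connective differential graded Lie algebras containing the one-dimensional Lie algebra.
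\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsubsection*{\bf Lie models of spaces}
Rational homotopy theory studies spaces up to the maps that induce isomorphisms in rational homology. For simply connected spaces, Quillen \cite{Qui69} and Sullivan \cite{Sul77} turned this into the study of differential graded Lie or commutative algebras. Their theorems extend to nilpotent spaces of finite type \cite{BG76,Nei78}, where they include the Malcev correspondence between nilpotent groups and Lie algebras.

Both sides make sense without nilpotence. On the topological side, Bousfield \cite{Bou75} constructed the rational homology localization of every space. On the algebraic side, Buijs--F\'elix--Murillo--Tanr\'e \cite{BFMT20} and Robert-Nicoud--Vallette \cite{RNV20} attached a complete Lie model to every simplicial set. In the latter work, the model functor $\Li$ is left adjoint to Getzler's integration functor $\RR$ for homotopy Lie algebras \cite{Get09}.

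Robert-Nicoud and Vallette proved that $\RR\Li(X)$ is the Bousfield--Kan completion $\Q_\infty X$ when $X$ is finite and connected, and they expected their theory to hold more widely. F\'elix--Fuentes--Murillo \cite{FFM24} removed the finiteness assumption. They deduced that the Lie model determines the rational homology type among \emph{$\Q$-good} spaces, those for which $X\to\Q_\infty X$ is a rational homology equivalence. This class is restrictive: Ivanov--Mikhailov \cite{IM19} showed that it does not contain $S^1\vee S^1$; see also \cite{Gol26}.

The existence of bad spaces only says that one way of rebuilding a space from its model fails. It leaves the two basic questions unanswered.
\begin{enumerate}
\item Does the Lie model of a finite complex determine its rational homology type?
\item Is the homotopy theory of connected spaces, up to rational homology equivalence, a homotopy theory of Lie algebras?
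\end{enumerate}
There are reasons to hope so. A \emph{map} is a rational homology equivalence precisely when it induces an equivalence of models. The bad space $S^1\vee S^1$ is determined by its model. Its badness also has a counterpart for Lie algebras \cite{IMZ20}, which suggests that non-complete Lie algebras might account for what the completion misses.

\subsubsection*{\bf Main results}
We answer both questions in the negative. The first one already fails for surfaces.

\begin{IntroSurf}
Let $\Sigma$ be a closed oriented surface of genus at least $2$. There are infinitely many finite aspherical $2$-complexes which have the same Lie model as $\Sigma$, the same integral Bousfield--Kan completion and quasi-isomorphic integral $E_\infty$-cochains, but pairwise distinct rational homology types.
\end{IntroSurf}

Two spaces have distinct rational homology types if no zig-zag of rational homology equivalences links them, even through infinite complexes. Hence Sullivan's minimal model is not a complete invariant of finite complexes, even of formal ones. Likewise, Mandell's theorem \cite{Man06} that integral cochains determine nilpotent spaces of finite type does not extend to homology types. Closed smooth manifolds give counterexamples in each dimension $n\geqslant4$ (Corollary~\ref{cor:manifolds}).

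In higher dimensions, the phenomenon occurs for every manifold with a non-zero first Betti number, after one stabilization.

\begin{IntroDich}
Let $M$ be a closed oriented manifold of dimension $2k\geqslant4$. The finite complexes with the same Lie model as $M\#(S^k\times S^k)$ form a single rational homology type if $b_1(M)=0$, and infinitely many if $b_1(M)>0$.
\end{IntroDich}

In the simplest case, we determine exactly what the Lie model forgets. Let $\cO$ be the ring of rational functions in fractional powers of $t$ which are regular at $t=1$, with the involution $t\mapsto t^{-1}$. A space is \emph{of type $(k,d)$} if its rational cohomology is a Poincar\'e duality algebra with Poincar\'e polynomial $1+T+dT^k+T^{2k-1}+T^{2k}$.

\begin{IntroClass}
For $k\geqslant2$ and $d\geqslant1$, the rational homology types of finite complexes of type $(k,d)$ are in bijection with the similarity classes of invertible $(-1)^k$-Hermitian matrices $h$ of size $d$ over $\cO$. Two of them have the same Lie model if and only if their rational matrices $h(1)$ are similar.
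\end{IntroClass}

The answer to the second question does not depend on any choice of model functor.

\begin{IntroNoGo}
The $\infty$-category of pointed connected spaces, localized at the rational homology equivalences, is not equivalent to any full subcategory of the $\infty$-category of connective differential graded Lie algebras over $\Q$ which contains the one-dimensional Lie algebra.
\end{IntroNoGo}

This excludes in particular the homotopy theory of connected cocommutative differential graded coalgebras, which is the literal extension of Quillen's. The obstruction already appears on fundamental groups. The Malcev correspondence passes to inverse limits of nilpotent objects, but neither differentiation nor integration survives one further central extension (Theorem~\ref{thm:noMalcev}).

\subsubsection*{\bf On the method}
All of these results come from one fact: the exponential identifies the additive and the multiplicative group formally, but not algebraically. The Lie model sees the formal neighborhood of the trivial local system. We show that the rational homology type also remembers which functions on this neighborhood are \emph{rational} in the monodromy $t=e^x$. For this, we lift twisted cup products to the ring
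\[
\Q[[x]]\otimes_{\Q[e^{qx}\,:\,q\in\Q]}\Q[[x]]\ ,
\]
where the tensor product is not completed. The lift is invariant under all rational homology equivalences, and it determines a Hermitian form over a function field by descent.

Several ingredients are due to others. Uncompleted tensor squares of power series are the source of the homology classes found in \cite{IM19,IMZ20}. Our numerical invariant is a relative of the Levine--Tristram signatures \cite{Lev69,Tri69} and of their averages \cite{COT03}; the reparametrizations $t\mapsto t^q$ are familiar from rational concordance \cite{CK02}. The normal form of surface relators in nilpotent quotients is obtained as for Demushkin groups \cite{Lab67}. Groups with the nilpotent quotients of a surface group were studied by Bou-Rabee \cite{BR10}.

The closest earlier result known to us is due to Cha--Orr \cite{CO20}. They found $3$-manifolds which are distinguished by a transfinite Milnor invariant, but by none of finite length. Their phenomenon is integral: these manifolds have the rational homology of $S^1\times S^2$.

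We do not obtain a complete invariant for arbitrary finite complexes. Theorem~\ref{thm:classification} shows what such an invariant has to contain.

\subsubsection*{\bf Structure of the paper}
Section~\ref{sec:recollections} recalls localizations, completions and Lie models. Section~\ref{sec:cup} constructs the invariant. Section~\ref{sec:examples} builds spaces with a prescribed Lie model, and Section~\ref{sec:classification} contains the classification. Section~\ref{sec:Lie}, which uses nothing from Sections~\ref{sec:cup}--\ref{sec:classification}, treats the second question.

\subsubsection*{\bf Conventions}
Spaces are pointed and connected, and we pass freely between CW complexes and simplicial sets. Coefficients are rational unless specified. Manifolds are smooth, closed, connected and oriented. We write $M^\circ$ for the complement of an open disk in $M$, and $\varphi_M$ for the homotopy class of its boundary sphere.

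Group commutators are $(g,h)=ghg^{-1}h^{-1}$, and $\gamma_n$ denotes the lower central series. Square brackets stand for Lie brackets and Whitehead products. Given an integer $k$, we put $\eps\coloneqq(-1)^k$.

\section{Recollections}\label{sec:recollections}

In this section, we define the two equivalence relations compared in this paper. We then give a criterion for two spaces to have the same Lie model which requires no map between them.

\subsection{Rational homology types}

\begin{definition}[Rational homology type]
Two spaces have the same \emph{rational homology type}, written $X\sim Y$, if they are linked by a finite zig-zag of maps inducing isomorphisms in rational homology.
\end{definition}

A space $Z$ is \emph{local} if $\Map(-,Z)$ inverts all such maps. Local spaces are closed under homotopy limits, and they include $K(A,n)$ for every $\Q$-vector space $A$. By \cite{Bou75}, every space has a rational homology equivalence to a local space, unique up to homotopy. So $X\sim Y$ if and only if their localizations are homotopy equivalent.

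\subsection{Lie models}
Let $X$ be a finite simplicial set. Its \emph{Lie model} $\Li(X)$ is a complete shifted homotopy Lie algebra, or $\sLi$-algebra, which is quasi-free on the reduced chains of $X$. We use the following results of \cite[Sections~6.2 and~7.4]{RNV20}.
\begin{itemize}
\item[$\diamond$] The space $\RR\Li(X)$ is equivalent to $\Q_\infty X$, and $\RR$ sends filtered quasi-isomorphisms to weak equivalences.
\item[$\diamond$] The algebra $\Li(X)$ is the linear dual of the bar construction of a homotopy commutative algebra $\CPL(X)$. The latter is $\infty$-quasi-isomorphic to the augmentation ideal of Sullivan's algebra $\APL(X)$.
\end{itemize}

\begin{definition}[Same Lie model]
Two finite complexes $X$ and $Y$ \emph{have the same Lie model} if there is a filtered quasi-isomorphism $\Li(X)\to\Li(Y)$.
\end{definition}

\begin{lemma}\label{lem:Sullivan}
Two finite complexes have the same Lie model if and only if their algebras $\APL$ are linked by a zig-zag of quasi-isomorphisms of augmented commutative algebras.
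\end{lemma}

\begin{proof}
By transposition, filtered morphisms $\Li(X)\to\Li(Y)$ are the same as $\infty$-morphisms $\CPL(Y)\rightsquigarrow\CPL(X)$. On associated graded objects, such a morphism is obtained by applying a Schur functor to its linear part. So filtered quasi-isomorphisms correspond to $\infty$-quasi-isomorphisms. Their existence is equivalent to that of a zig-zag by rectification \cite[Sections~10.4 and~11.4]{LV12}.
\end{proof}

\subsection{Completions}
Let $R$ be $\Z$ or $\Q$. The completion $R_\infty X$ is the limit of a tower of fibrations of $R$-nilpotent spaces $R_sX$, and $X\to\{R_sX\}$ is a pro-isomorphism on $H_*(-;R)$. The limit of any other tower under $X$ with these two properties is equivalent to $R_\infty X$ \cite[Section~III.6]{BK72}. When $X$ is finite, the higher homotopy groups of $\Q_sX$ are finite-dimensional vector spaces, cf.\ \cite[Section~12]{BG76}.

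Any map $f\colon X'\to R_\infty X$ thus induces a ring homomorphism
\[
f^*\colon H^*(X;R)\cong\colim_sH^*(R_sX;R)\longrightarrow H^*(X';R)\ .
\]

\begin{lemma}\label{lem:comparison}
Let $X$ and $X'$ be finite complexes with free $R$-homology, and suppose that $f^*$ is an isomorphism. Then $R_\infty X'\simeq R_\infty X$, the $E_\infty$-algebras $C^*(X;R)$ and $C^*(X';R)$ are quasi-isomorphic, and $X$ and $X'$ have the same Lie model.
\end{lemma}

\begin{proof}
The map $f^*$ is the transpose of $H_*(X';R)\to\{H_*(R_sX;R)\}\cong H_*(X;R)$. So $X'\to\{R_sX\}$ is also a pro-isomorphism on homology, which gives the first assertion. Both arrows in
\[
C^*(X;R)\longleftarrow\colim_sC^*(R_sX;R)\longrightarrow C^*(X';R)
\]
are quasi-isomorphisms. By universal coefficients, the same holds with $\APL$ in place of $C^*(-;R)$, and Lemma~\ref{lem:Sullivan} applies.
\end{proof}

\section{Twisted cup products}\label{sec:cup}

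A finite complex carries a Hermitian form over the function field of its character torus. Cohomology with coefficients in this field is not preserved by rational homology equivalences of infinite complexes. In this section, we prove that the form is nevertheless an invariant of the rational homology type.

\subsection{The formal pairing}
Let $X$ be a space such that $V\coloneqq H_1(X)$ is finite-dimensional. We consider the domains
\[
\Lambda\coloneqq\bigoplus_{v\in V}\Q\,e^v\ \subseteq\ S\coloneqq\prod_{n\geqslant0}\mathrm{Sym}^nV
\]
and their fields of fractions $K\subseteq L$. The exponentials $e^v$ are linearly independent, so $\Lambda$ is the group ring of $V$. All four rings carry the involution $s\mapsto\bar s$ induced by $v\mapsto-v$. Any $\Lambda$-module is a local system on $X$, on which $\gamma\in\pi_1X$ acts by $e^{[\gamma]}$.

We fix $k\geqslant1$ and a class $z\in H_{2k}(X)$. Let $A$ be a commutative $\Lambda$-algebra with a compatible involution. The conjugate $\bar g$ of a class $g\in H^k(X;A)$ has coefficients in $A$ with the inverse action. The tensor product over $\Lambda$ of these two local systems is constant.

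\begin{definition}[Twisted form and formal pairing]
The \emph{twisted form} on $H^k(X;A)$ is
\[
b_z(f,g)\coloneqq\langle f\cup\bar g,z\rangle\in A\ ,
\]
where the coefficients are multiplied in $A$. The \emph{formal pairing}
\[
B_z\colon H^k(X;S)\times H^k(X;S)\longrightarrow S\otimes_\Lambda S
\]
is given by the same formula, the coefficients being paired by $S\otimes_\Q S\to S\otimes_\Lambda S$.
\end{definition}

The twisted form is $\eps$-Hermitian, that is $b_z(g,f)=\eps\,\overline{b_z(f,g)}$. The formal pairing satisfies $B_z(sf,s'g)=(s\otimes\bar s')B_z(f,g)$.

\begin{lemma}\label{lem:invariance}
A rational homology equivalence $X\to Y$ induces an isomorphism $H^k(Y;S)\cong H^k(X;S)$ which preserves the formal pairings.
\end{lemma}

\begin{proof}
Let $\mathfrak m$ be the maximal ideal of $S$. The local systems $\mathfrak m^n/\mathfrak m^{n+1}$ are constant, so the map is an isomorphism on cohomology with coefficients in each $S/\mathfrak m^n$. Cochains with coefficients in $S$ are the limit of the corresponding tower of surjections, and we conclude by the Milnor sequence. Cup products are natural.
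\end{proof}

\subsection{Descent}
A zig-zag between two spaces identifies their groups $V$, and hence their rings $\Lambda,S,K,L$. It also identifies their groups $H_{2k}$.

\begin{theorem}\label{thm:descent}
Let $X\sim Y$ be finite complexes. Under these identifications, the quotients of $(H^k(X;K),b_z)$ and $(H^k(Y;K),b_z)$ by their radicals are isometric over $K$.
\end{theorem}

\begin{proof}
Since $X$ is finite, we have
\[
H^k(X;S)\otimes_SL\cong H^k(X;L)\cong H^k(X;K)\otimes_KL\ .
\]
The formal pairing extends uniquely to this space, with values in $L\otimes_KL$. The extension is again a cup product, so its restriction to $H^k(X;K)$ is $b_z$. The same holds for $Y$. Lemma~\ref{lem:invariance} therefore gives an $L$-linear isomorphism $P\colon H^k(X;L)\to H^k(Y;L)$ which preserves the extended pairings.

Choose a $K$-linear retraction $\pi\colon L\to K$. By averaging, we may assume that it commutes with the involution. For $f,g\in H^k(X;K)$, write $Pf=\sum f_i\otimes l_i$ and $Pg=\sum g_j\otimes l'_j$ with $f_i,g_j\in H^k(Y;K)$. Then
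\[
b_z(f,g)\,(1\otimes1)=\sum_{i,j}b_z(f_i,g_j)\,l_i\otimes\bar l'_j\quad\text{in } L\otimes_KL\ .
\]
Applying $\pi\otimes\pi$ shows that the $K$-linear map $f\mapsto\sum\pi(l_i)f_i$ preserves $b_z$. It therefore embeds a complement of the radical of $H^k(X;K)$ as a non-degenerate subspace of $H^k(Y;K)$. Exchanging $X$ and $Y$ shows that the two forms have the same rank, and the result follows.
\end{proof}

\subsection{The signature defect}
Let $X$ be finite. A character $\chi\colon V\to\mathrm U(1)$ makes $\CC$ into a $\Lambda$-algebra $\CC_\chi$. We denote by $\sigma_\chi(X,z)$ the signature of the Hermitian form $i^kb_z$ on $H^k(X;\CC_\chi)$.

\begin{definition}[Signature defect]
Let $\mu$ be the Haar probability measure on the compact group $\Hom(V,\mathrm U(1))$. The \emph{signature defect} of $X$ is
\[
\delta_k(X)\coloneqq\sup_{z\in H_{2k}(X)}\mu\big\{\chi\ \big|\ \sigma_\chi(X,z)\neq\sigma_1(X,z)\big\}\ .
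\]
\end{definition}

The signature depends only on the restriction of $\chi$ to the lattice $H_1(X;\Z)/\text{torsion}$. So the measure can be computed on the character torus of this lattice.

\begin{corollary}\label{cor:defect}
If $X\sim Y$ are finite complexes, then $\delta_k(X)=\delta_k(Y)$.
\end{corollary}

\begin{proof}
After inverting one non-zero element of $\Lambda$, the cellular complex $C^*(X;\Lambda)$ becomes the sum of a contractible complex and a free complex with zero differential. A non-zero Laurent polynomial vanishes only on a null set. So, for almost every $\chi$, the form on $H^k(X;\CC_\chi)$ is the specialization of the form on $H^k(X;K)$. The isometry of Theorem~\ref{thm:descent} also specializes almost everywhere.

Finally, $\sigma_1$ depends only on the rational cohomology ring, and the identification of the groups $V$ preserves Haar measures.
\end{proof}

For a manifold $N$ of dimension $2k$, the index theorem gives $\sigma_\chi(N,[N])=\sigma_1(N,[N])$ for all $\chi$, see \cite[Section~2]{APS75}. Hence $\delta_k(N)=0$.

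\subsection{Attaching Whitehead products}
The following lemma computes all the forms needed below. When $k=1$, a sum of Whitehead products stands for a product of commutators.

\begin{lemma}\label{lem:Whitehead}
Let $N$ be a manifold of dimension $2k$, and let $j\colon N^\circ\to Y$ be a map to a complex of dimension less than $2k$. Let $\alpha_l,\beta_l\in\pi_kY$ be finitely many classes, lying in the commutator subgroup if $k=1$. Let $X$ be obtained by attaching a $2k$-cell $z$ to $Y$ along $j_*\varphi_N+\sum_l[\alpha_l,\beta_l]$. Then, for $f,g\in H^k(X;A)$, the classes $j^*f$ and $j^*g$ extend uniquely to $N$, and
\[
b_z(f,g)=b_{[N]}(j^*f,j^*g)\pm\sum_l\Big(f(\alpha_l)\overline{g(\beta_l)}+\eps f(\beta_l)\overline{g(\alpha_l)}\Big)\ ,
\]
with a sign that depends only on $k$ and on orientation conventions.
\end{lemma}

\begin{proof}
Let $N'$ be the connected sum of $N$ with one copy $T_l$ of $S^k\times S^k$ for each $l$. Its top cell is attached along $\varphi_N+\sum_l[a_l,b_l]$, where $a_l,b_l$ are the two factors of $T_l$. So $j$ extends to a map $N'\to X$ sending $a_l,b_l$ to $\alpha_l,\beta_l$ and $[N']$ to $z$.

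The induced local system on $N'$ is pulled back along the pinch map $N'\to N\vee\bigvee_lT_l$, and it is constant on each $T_l$. The pinch map is bijective on $H^k(-;A)$. For $k\geqslant2$, this holds because it amounts to attaching cells of dimension $2k$. For $k=1$, it holds because a crossed homomorphism is a homomorphism on any subgroup that acts trivially, and therefore vanishes on $(a_l,b_l)$.

The pinch map sends $[N']$ to $[N]+\sum_l[T_l]$. The formula now follows from the cup product of $S^k\times S^k$.
\end{proof}

\section{Spaces with the same Lie model}\label{sec:examples}

In this section, we perturb the top cell of a manifold by Whitehead products. The perturbation is absorbed by a change of generators in the completion, but it creates a signature defect.

\subsection{Surfaces}
Let $\Sigma$ have genus $g\geqslant2$, and let $F=\pi_1\Sigma^\circ$ be the free group on $a_1,b_1,\dots,a_g,b_g$. For $y$ in the ordered set $E\coloneqq\{a_2,b_2,\dots,a_g,b_g\}$, we put $\alpha_y\coloneqq(a_1,y)$ and $\beta_y\coloneqq a_1\alpha_ya_1^{-1}$. For $m\geqslant0$, let $X_m$ be the $2$-complex with generators $a_i,b_i$ and the single relator
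\[
r_m\coloneqq\prod_{i=1}^g(a_i,b_i)\cdot\Big(\prod_{y\in E}(\alpha_y,\beta_y)\Big)^m\ .
\]
In particular, $X_0=\Sigma$.

\begin{theorem}\label{thm:surfaces}
The complexes $X_m$ are aspherical. They have the same Lie model as $\Sigma$, the same integral Bousfield--Kan completion and quasi-isomorphic integral $E_\infty$-cochains. They represent infinitely many rational homology types.
\end{theorem}

\begin{proof}
We have $r_m\equiv r_0$ modulo $\gamma_3F$, and the class of $r_0$ in $\gamma_2F/\gamma_3F$ is indivisible. So $r_m$ is not a proper power, and $X_m$ is aspherical by Lyndon's theorem \cite{Lyn50}.

\medskip
\noindent\emph{The models agree.}
We first solve the equation $\prod_i(a'_i,b'_i)=r_m$ in $\widehat F\coloneqq\lim F/\gamma_nF$, with $a'_i\equiv a_i$ and $b'_i\equiv b_i$ modulo $\gamma_2$. The generators themselves solve it modulo $\gamma_3$.

Suppose that $a'_i,b'_i\in F$ solve it modulo $\gamma_n$, with $n\geqslant3$. The commutator map $F/\gamma_2\otimes\gamma_{n-1}/\gamma_n\to\gamma_n/\gamma_{n+1}$ is onto. So, modulo $\gamma_{n+1}$, the missing factor has the form $\prod_i(u_i,b_i)(a_i,v_i)$ with $u_i,v_i\in\gamma_{n-1}$. Since $(u_i,v_i)\in\gamma_{2n-2}\subseteq\gamma_{n+1}$, we have
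\[
(a'_iu_i,b'_iv_i)\equiv(a'_i,b'_i)(u_i,b_i)(a_i,v_i)\mod\gamma_{n+1}\ .
\]
Thus $a'_iu_i,b'_iv_i$ solve the equation modulo $\gamma_{n+1}$, and the process converges in $\widehat F$.

By \cite[Section~IV.5]{BK72}, we have $\pi_1\Z_\infty\Sigma^\circ\cong\widehat F$, compatibly with the maps from $F$ and with the two towers. The element $r_m$ dies in $\pi_1\Z_\infty X_m$. So $a_i\mapsto a'_i$ and $b_i\mapsto b'_i$ define a map $f\colon\Sigma\to\Z_\infty X_m$.

The ring homomorphism $f^*\colon H^*(X_m;\Z)\to H^*(\Sigma;\Z)$ is bijective in degree $1$, by the congruences modulo $\gamma_2$. Since $H^2(\Sigma;\Z)$ is generated by cup products, it is onto in degree $2$, where both groups are infinite cyclic. Lemma~\ref{lem:comparison} applies.

\medskip
\noindent\emph{The types differ.}
Let $\chi$ be a character with $\tau\coloneqq\chi(a_1)\neq1$. A crossed homomorphism $f\colon F\to\CC_\chi$ satisfies
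\[
f\big((u,v)\big)=(1-\chi(v))f(u)+(\chi(u)-1)f(v)\ .
\]
In particular $f(r_m)=f(r_0)$. Every cohomology class has a unique representative with $f(a_1)=0$. The equation $f(r_0)=0$ then determines $f(b_1)$, whose coefficient is $\tau-1$. So the values $f(y)$, for $y\in E$, are coordinates on $H^1(X_m;\CC_\chi)$.

Let $Q_m(\chi)$ be the matrix of $ib_z$ in these coordinates, where $z$ is the $2$-cell. It is continuous on the set $\{\tau\neq1\}$. We have $f(\alpha_y)=(\tau-1)f(y)$ and $f(\beta_y)=\tau f(\alpha_y)$, so Lemma~\ref{lem:Whitehead} gives
\[
Q_m(\chi)=Q_0(\chi)\pm2m\operatorname{Im}(\tau)\,|\tau-1|^2\cdot\mathrm{Id}\ .
\]
For any $\chi$ with $\operatorname{Im}\tau\neq0$, this matrix is definite when $m$ is large. On the other hand $\sigma_1=0$, because the untwisted form is real and alternating. By dominated convergence, $\delta_1(X_m)$ tends to $1$.

Now let $\chi_0$ send $a_1$ to $-1$ and the other generators to $1$. The matrix $Q_m(\chi_0)=Q_0(\chi_0)$ is invertible by Poincar\'e duality on $\Sigma$. It is $i$ times a real alternating matrix, so its signature vanishes. The same is then true near $\chi_0$, and therefore $\delta_1(X_m)<1$ for every $m$.

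Hence $\delta_1(X_m)$ takes infinitely many values, and we conclude by Corollary~\ref{cor:defect}.
\end{proof}

\begin{corollary}\label{cor:manifolds}
For every $n\geqslant4$, the closed smooth $n$-manifolds with the same Lie model as $\Sigma\times S^{n-2}$ represent infinitely many rational homology types.
\end{corollary}

\begin{proof}
Thicken $X_m$ to an oriented handlebody $W$ of dimension $n+1$, and let $M_m$ be its boundary. The group $H^i(W,M_m)\cong H_{n+1-i}(X_m)$ vanishes for $i\leqslant2$. So $H^*(X_m)\to H^*(M_m)$ is injective, and $\dim H^*(M_m)=2\dim H^*(X_m)$.

Let $\omega$ generate $H^2(X_m)$, and choose $u\in H^{n-2}(M_m)$ with $\omega u\neq0$. We may assume that $u^2=0$. This is automatic for $n>4$, and for $n=4$ it is achieved by adding a multiple of $\omega$. The class $u$ then gives a map $M_m\to X_m\times S^{n-2}_\Q$.

The cohomology of the target satisfies Poincar\'e duality and its top class survives. So this map is injective on cohomology, and hence bijective. Thus $M_m\sim X_m\times S^{n-2}$. This product has the same Lie model as $\Sigma\times S^{n-2}$ by Lemma~\ref{lem:Sullivan}, and its defect $\delta_1$ is that of $X_m$.
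\end{proof}

\subsection{Whitehead products and Hermitian matrices}\label{subsec:matrices}
From now until the end of Section~\ref{sec:classification}, we assume $k\geqslant2$ and $d\geqslant1$. We put $\Lambda_0\coloneqq\Q[t^{\pm1}]$, which embeds in $\Q[[x]]$ by $t=e^x$.

Let $U$ be the wedge of a circle $t$ and of $k$-spheres $a_1,\dots,a_d$. Its universal cover is a wedge of $k$-spheres up to homotopy. So $\Gamma\coloneqq\pi_{2k-1}(U)\otimes\Q$ is the $\eps$-symmetric square over $\Q$ of $\pi_k(U)\otimes\Q=\Lambda_0^d$, and it is spanned by Whitehead products. Writing $E_{ij}$ for the matrix units, the assignment
\[
[ua_i,va_j]\longmapsto u\bar v\,E_{ij}+\eps\,v\bar u\,E_{ji}
\]
identifies $\Gamma/(t-1)\Gamma$ with the space of $\eps$-Hermitian matrices over $\Lambda_0$. We call the image of $\eta\in\Gamma$ its \emph{matrix}.

A loop $t$ and a tuple $a\in(\pi_kY)^d$ in a space $Y$ define a map $U\to Y$. We denote the image of $\eta$ by $\eta(a)$.

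\begin{lemma}\label{lem:root}
Let $Y=\Q_\infty X$ with $X$ finite, let $t\in\pi_1X$, and let $a\in(\pi_kY)^d$. Suppose that the matrices $h,h'$ of $\eta,\eta'\in\Gamma$ have the same invertible value at $t=1$. Then there is a tuple $a'$ such that
\[
a'_i\equiv a_i\mod(t-1)\pi_kY\qquad\text{and}\qquad\eta'(a')\equiv\eta(a)\mod(t-1)\pi_{2k-1}Y\ .
\]
\end{lemma}

\begin{proof}
For $n\geqslant2$, the group $\pi_nY$ is the limit of the finite-dimensional spaces $\pi_n\Q_sX$, on which $t$ acts unipotently. It is thus a $\Q[[x]]$-module with $x=\log t$.

For $\alpha,\beta\in\pi_kY$, the assignment $u(x)v(y)\mapsto[u\alpha,v\beta]$ extends continuously to a map $\Q[[x,y]]\to\pi_{2k-1}Y$. This map turns multiplication by $e^{x+y}$ into the action of $t$. Since $u(x)v(y)-u(x)v(-x)$ is divisible by $e^{x+y}-1$, we obtain
\[
[u\alpha,v\beta]\equiv[u\bar v\alpha,\beta]\mod(t-1)\pi_{2k-1}Y\ .
\]
It follows that $\eta(a)\equiv\frac12\sum_{i,j}[h_{ij}a_i,a_j]$. It also follows that a substitution $a'_i=\sum_jP_{ij}a_j$, with $P$ a matrix over $\Q[[x]]$, gives
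\[
\eta'(a')\equiv\tfrac12\sum_{i,j}\big[(P^{\mathsf T}h'\bar P)_{ij}\,a_i,a_j\big]\ .
\]
The matrix $D\coloneqq h'^{-1}h$ is congruent to the identity modulo $x$, and it satisfies $\bar D^{\mathsf T}h'=h'D$. Its binomial square root satisfies the same relation. With $\bar P\coloneqq D^{1/2}$, we get $P^{\mathsf T}h'\bar P=h'D=h$, as required.
\end{proof}

\subsection{Manifolds of higher dimension}
Let $M$ be a manifold of dimension $2k$ with a loop $t$, and let $\eta\in\pi_{2k-1}(U)$ be a sum of Whitehead products. We consider the finite complex
\[
X(M,\eta)\coloneqq\Big(M^\circ\vee\bigvee_{i=1}^dS^k\Big)\cup_{\varphi_M+\eta(a)}e^{2k}\ .
\]

\begin{proposition}\label{prop:model}
If the matrices of $\eta$ and $\eta'$ have the same invertible value at $t=1$, then $X(M,\eta)$ and $X(M,\eta')$ have the same Lie model.
\end{proposition}

\begin{proof}
Denote these complexes by $X$ and $X'$, and let $Y\coloneqq\Q_\infty X$. We map $M^\circ$ to $Y$ canonically, and the spheres by the tuple $a'$ of Lemma~\ref{lem:root}. Since $\varphi_M+\eta(a)$ vanishes in $Y$, the attaching map of $X'$ is sent into $(t-1)\pi_{2k-1}Y$.

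Give $M$ a cell structure with a single top cell, so that $M^\circ$ is equivalent to its $(2k-1)$-skeleton. By obstruction theory, modifying the map on the $(2k-1)$-cells changes the image of $\varphi_M$ by an arbitrary coboundary. By Poincar\'e duality, $H^{2k}(M;\pi_{2k-1}Y)$ is the module of coinvariants of $\pi_{2k-1}Y$. So every element of $(t-1)\pi_{2k-1}Y$ is a coboundary, and a suitable modification extends to a map $f\colon X'\to Y$.

It remains to see that $f^*\colon H^*(X)\to H^*(X')$ is bijective. The two sides have the same dimension in each degree. In degrees at most $2k-2$, both are equal to the cohomology of $M^\circ\vee\bigvee S^k$, and $f^*$ is the identity because the classes $a'_i-a_i$ are null-homologous.

By Lemma~\ref{lem:Whitehead}, the line $H^{2k}(X')$ is spanned by a product of classes of degree $k$. So $f^*$ is bijective in degree $2k$.

Finally, the collapse $X\to M$ is bijective on cohomology in degrees $1$, $2k-1$ and $2k$. So every non-zero class in $H^{2k-1}(X)$ has a non-zero product with some class of degree $1$, and it cannot lie in the kernel of $f^*$. We conclude by Lemma~\ref{lem:comparison}.
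\end{proof}

\begin{theorem}\label{thm:dichotomy}
Let $M$ be a manifold of dimension $2k\geqslant4$. The finite complexes with the same Lie model as $M\#(S^k\times S^k)$ form a single rational homology type if $b_1(M)=0$, and infinitely many if $b_1(M)>0$.
\end{theorem}

\begin{proof}
Complexes with the same Lie model have the same Betti numbers and equivalent $\Q$-completions. Spaces with $b_1=0$ are $\Q$-good \cite[Section~VII.3]{BK72}. This proves the first assertion.

If $b_1(M)>0$, choose $t$ with a non-zero class in $H_1(M)$. We take $d=2$ and
\[
\eta_m\coloneqq[a_1,a_2]+m[a_1,(t-1)a_1]+m[a_2,(t-1)a_2]\ .
\]
Its matrix is
\[
h_m=\begin{pmatrix}mc&1\\ \eps&mc\end{pmatrix},\qquad\text{where}\quad c\coloneqq(t^{-1}-1)+\eps(t-1)\ .
\]
By Proposition~\ref{prop:model}, each $X(M,\eta_m)$ has the same Lie model as $X(M,\eta_0)\simeq M\#(S^k\times S^k)$.

Let $\tau\coloneqq\chi(t)$. Since $k\geqslant2$, the top cell does not affect $H^k$. So Lemma~\ref{lem:Whitehead} identifies the twisted form of $X(M,\eta_m)$ with the orthogonal sum of that of $M$ and of $\pm h_m(\tau)$. The twisted signature of $M$ does not depend on $\chi$, and the eigenvalues of $i^kh_m(\tau)$ are $i^kmc(\tau)\pm1$. Therefore
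\[
\delta_k\big(X(M,\eta_m)\big)=\mu\big\{\chi\ \big|\ m|c(\tau)|>1\big\}\ .
\]
The value $\tau$ is equidistributed on the circle. The number $|c(\tau)|$ equals $2-2\operatorname{Re}\tau$ for even $k$, and $2|\operatorname{Im}\tau|$ for odd $k$. So the defect is strictly increasing in $m$, and Corollary~\ref{cor:defect} applies.
\end{proof}

\section{A complete classification}\label{sec:classification}

In this section, we show that the formal pairing is a complete invariant for finite complexes of type $(k,d)$. Here $V$ is a line, so that $S=\Q[[x]]$ and $K=\bigcup_n\Q(t^{1/n})$ with $t=e^x$. The ring of the introduction is $\cO=K\cap S$.

\subsection{Standard complexes}

\begin{definition}[Similarity]
Two $\eps$-Hermitian matrices $h,h'\in\GL_d(\cO)$ are \emph{similar} if
\[
h'(t^q)=\lambda\,P^{\mathsf T}h(t)\bar P
\]
for some $q,\lambda\in\Q^\times$ and $P\in\GL_d(\cO)$. For rational matrices, this is congruence over $\Q$ up to a scalar.
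\end{definition}

Let $W\coloneqq U\vee S^{2k-1}$, and denote the last sphere by $w$. We have $\pi_{2k-1}(W)\otimes\Q=\Lambda_0w\oplus\Gamma$. For any integer $n\neq0$, there is a rational homology equivalence $W\cup_{n\varphi}e^{2k}\to W\cup_\varphi e^{2k}$. So each $\varphi\in\Lambda_0w\oplus\Gamma$ defines a rational homology type $X(\varphi)$ of finite complexes, which depends only on the line $\Q\varphi$.

Call $\varphi$ \emph{standard} if $\varphi=(t-1)p\,w+\eta$, where $p\in\Lambda_0$ satisfies $p(1)\neq0$ and the matrix $h$ of $\eta\in\Gamma$ is invertible at $t=1$.

\begin{lemma}\label{lem:moves}
For standard $\varphi$, the type $X(\varphi)$ depends only on the similarity class of $h$.
\end{lemma}

\begin{proof}
A self-map $g$ of $W$ which is a rational homology equivalence gives $X(\varphi)\sim X(g_*\varphi)$. Multiplying the $a_i$ by $n$ and $w$ by $n^2$ multiplies $\varphi$ by $n^2$. After clearing denominators in this way, we may use substitutions with rational coefficients.

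The substitution $w\mapsto pw+\zeta$, with $\zeta\in\Gamma$, sends $(t-1)w+\eta$ to $(t-1)pw+\eta+(t-1)\zeta$. So $X(\varphi)$ depends only on $h$, and we denote it by $X_h$. Rescaling $\varphi$ gives $X_h\sim X_{\lambda h}$. The substitution $t\mapsto t^n$, for an integer $n\neq0$, gives $X_h\sim X_{h(t^n)}$. The substitution $a_i\mapsto\sum_jP_{ij}a_j$, for a matrix $P$ over $\Lambda_0$ with $P(1)$ invertible, gives $X_h\sim X_{P^{\mathsf T}h\bar P}$.

Any similarity is a zig-zag of these moves. Indeed, a substitution $t\mapsto t^n$ removes all fractional exponents, and then $P$ becomes a matrix over $\Lambda_0$ divided by a polynomial which does not vanish at $1$.
\end{proof}

The same two steps show that every similarity class contains a matrix over $\Lambda_0$. Notice also that $X_h$ is represented by $X(S^1\times S^{2k-1},\eta)$, for any integral $\eta$ whose matrix is a non-zero multiple of $h$. In particular, it is of type $(k,d)$.

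\begin{lemma}\label{lem:standard}
Every finite complex $X$ of type $(k,d)$ has the rational homology type $X(\varphi)$ for some standard $\varphi$.
\end{lemma}

\begin{proof}
We repeatedly enlarge $X$ by finitely many cells, without changing its rational homology.

First, we kill the kernel of the surjection $\pi_1X\to\Z$ by $2$-cells. Each of them raises $b_2$ by one. The fundamental group is now $\Z$, so all classes of degree $2$ are spherical, and we kill the new ones by $3$-cells. Thus we may assume $\pi_1X=\Z$.

Let $\mathcal H_i$ be the rational homology of the universal cover $\widetilde X$. It is a finitely generated module over the principal ideal domain $\Lambda_0$. Call such a module \emph{negligible} if its coinvariants vanish; it is then torsion, and $t-1$ acts invertibly on it. We have the exact sequences
\[
0\longrightarrow(\mathcal H_i)_t\longrightarrow H_i(X)\longrightarrow(\mathcal H_{i-1})^t\longrightarrow0
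\]
involving coinvariants and invariants. So $\mathcal H_i$ is negligible for $1\leqslant i\leqslant2k-2$ with $i\neq k$.

Up to sign, the composite
\begin{equation}\label{eq:cap}
H_{2k}(X)\longrightarrow(\mathcal H_{2k-1})^t\longrightarrow(\mathcal H_{2k-1})_t\longrightarrow H_{2k-1}(X)
\end{equation}
is the cap product with a generator of $H^1(X)$. It is non-zero by duality. Hence its last arrow is bijective, and $(\mathcal H_{2k-2})^t=0$. We deduce that $(\mathcal H_k)^t=0$: for $k=2$ this was just proved, and for $k\geqslant3$ it follows from $H_{k+1}(X)=0$. Since $(\mathcal H_k)_t\cong\Q^d$, the module $\mathcal H_k$ is the sum of $\Lambda_0^d$ and a negligible module.

Next, we remove the negligible summands of $\mathcal H_i$, for $i=2,\dots,2k-2$ in turn. At each stage, the rational Hurewicz theorem gives $\pi_i(X)\otimes\Q\cong\mathcal H_i$. So a cyclic negligible summand $\Lambda_0/(p)$ is generated by a class $\gamma\in\pi_iX$ with $p\gamma=0$, where $p\in\Z[t]$ and $p(1)\neq0$.

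We attach an $(i+1)$-cell $e$ along $\gamma$. Since $p\gamma=0$, we can then attach an $(i+2)$-cell with boundary $pe$ relative to $X$. The rational homology of $X$ does not change, because $p(1)\neq0$. On universal covers, the relative homology is $\Lambda_0/(p)$ in degree $i+1$, and it maps isomorphically onto the chosen summand. So this summand disappears and nothing else changes.

We may now assume that $\mathcal H_k\cong\Lambda_0^d$ is the only non-zero module in degrees $1,\dots,2k-2$. Choose classes $a_i\in\pi_kX$ which form a basis of it. The rational Hurewicz map of $\widetilde X$ is onto in degree $2k-1$, so some $w\in\pi_{2k-1}X$ spans $H_{2k-1}(X)$. These classes define a map $W\to X$ whose relative homology is $\Q$, concentrated in degree $2k$.

The pair $(\widetilde X,\widetilde W)$ of simply connected spaces is rationally $(2k-2)$-connected. So its rational Hurewicz map is onto in degree $2k$. Moreover, $H_{2k-1}(\widetilde X,\widetilde W)$ is negligible, so $H_{2k}(\widetilde X,\widetilde W)\to H_{2k}(X,W)$ is onto. Hence a single relative cell spans $H_{2k}(X,W)$, and we obtain a rational homology equivalence $W\cup_\varphi e^{2k}\to X$.

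Write $\varphi=p_1w+\eta$. For the complex $W\cup_\varphi e^{2k}$, we have $\mathcal H_{2k-1}=\Lambda_0/(p_1)$. The composite \eqref{eq:cap} is non-zero only if $p_1$ has a simple zero at $t=1$. Finally, the cup product on $H^k$ is given by a non-zero multiple of $h(1)$, which is therefore invertible.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{thm:classification}
Let $k\geqslant2$ and $d\geqslant1$. The assignment $h\mapsto X_h$ is a bijection from the similarity classes of $\eps$-Hermitian matrices in $\GL_d(\cO)$ to the rational homology types of finite complexes of type $(k,d)$. The complexes $X_h$ and $X_{h'}$ have the same Lie model if and only if $h(1)$ and $h'(1)$ are similar.
\end{theorem}

\begin{proof}
The assignment is well defined by Lemma~\ref{lem:moves} and onto by Lemma~\ref{lem:standard}.

The module $H^k(X_h;S)$ is free on the classes dual to the $a_i$, and these come from $H^k(X_h;\Lambda)$. By Lemma~\ref{lem:Whitehead} with $N=S^1\times S^{2k-1}$, the formal pairing in this basis is a non-zero rational multiple of $h$.

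Suppose that $X_h\sim X_{h'}$. The induced identifications of $H_1$ and $H_{2k}$ amount to a substitution $t\mapsto t^q$ and a rescaling, which we absorb into $h'$. Lemma~\ref{lem:invariance} then provides $P\in\GL_d(S)$ with
\[
h'=(P^{\mathsf T}\otimes1)\,h\,(1\otimes\bar P)\qquad\text{over } L\otimes_KL\ .
\]
Applying $\mathrm{id}\otimes\pi$, for a $K$-linear retraction $\pi\colon L\to K$, gives $h'=P^{\mathsf T}h\,\pi(\bar P)$. Since $h'$ is invertible, so is $\pi(\bar P)$, and therefore $P$ has entries in $K$. Thus $P\in\GL_d(K)\cap\GL_d(S)=\GL_d(\cO)$, which proves injectivity.

The Lie model determines the cohomology ring, and hence the similarity class of $h(1)$. Conversely, if $h(1)$ and $h'(1)$ are similar, we may assume that they are equal, and Proposition~\ref{prop:model} applies.
\end{proof}

\begin{example}
All finite complexes with the rational cohomology ring of $(S^1\times S^3)\#\mathbb{CP}^2$ have the same Lie model. Their rational homology types correspond to the functions $h\in\cO$ with $h(t)=h(t^{-1})$ and $h(1)=1$. These are taken modulo the substitutions $t\mapsto t^q$ and the norms $P(t)P(t^{-1})$ of elements $P\in\cO$ with $P(1)=1$.
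\end{example}

\section{Lie theory beyond completeness}\label{sec:Lie}

The previous sections concern one particular model functor. One could still hope that Lie algebras which are not complete account for the missing information. In this final section, we show that no such extension of Lie theory exists.

\subsection{Almost complete groups and Lie algebras}

\begin{definition}[Almost complete]
A group $G$ is \emph{almost complete} if it has a central subgroup $Z$ which is a $\Q$-vector space, such that $G/Z$ is the limit of a tower of surjections of uniquely divisible nilpotent groups. A Lie algebra over $\Q$ is \emph{almost complete} if it is a central extension of the limit of a tower of surjections of nilpotent Lie algebras.
\end{definition}

For such a group, the space $K(G,1)$ is local. Indeed, $K(G/Z,1)$ is a homotopy limit of rational nilpotent spaces, and $K(G,1)$ is the fiber of a map from it to $K(Z,2)$.

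We will use the following examples. Let $c\colon M_1\otimes M_2\to M_3$ be a linear map of $\Q$-vector spaces. The product
\[
(m_1,m_2,m_3)(m'_1,m'_2,m'_3)\coloneqq\big(m_1+m'_1,\ m_2+m'_2,\ m_3+m'_3+c(m_1,m'_2)\big)
\]
defines a group $N_c$. For $c\colon\Q\otimes\Q\cong\Q$, we obtain the \emph{Heisenberg group} $\Heis$, with coordinate vectors $u$, $v$ and $z=(u,v)$.

If the group $\Q$ acts on the $M_i$ and $c$ is equivariant, we put $G_c\coloneqq N_c\rtimes\Q$ and denote the element $1\in\Q$ by $\theta$. Let $\Lambda\subseteq\Q[[x]]$ be spanned by the $e^{qx}$ with $q\in\Q$. We need two cases, in each of which $c$ is the canonical map:
\[
\begin{array}{c|ccc|c}
 & M_1 & M_2 & M_3 & \text{action of } q\in\Q\\ \hline
\text{(I)} & \Q[[x]] & \Q[[y]] & \Q[[x,y]] & e^{qx},\ e^{qy},\ e^{q(x+y)}\\
\text{(II)} & \Q[[x]] & \Q[[x]] & \Q[[x]]\otimes_\Lambda\Q[[x]] & e^{qx},\ e^{-qx},\ 1
\end{array}
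\]
In case (I), the group $G_c$ is the limit of the nilpotent quotients obtained by truncating power series. In case (II), it is a central extension of such a limit by $M_3$. So both groups are almost complete.

\subsection{Differentiation and integration}

\begin{theorem}\label{thm:noMalcev}\leavevmode
\begin{enumerate}
\item Suppose that the underlying set of each almost complete group carries a Lie algebra structure over $\Q$, such that all group homomorphisms are Lie homomorphisms. Then the Lie algebra of $\Heis$ is abelian.
\item Suppose that the underlying set of each almost complete Lie algebra carries a group structure, such that all Lie homomorphisms are group homomorphisms. Then the group of the Heisenberg Lie algebra is abelian.
\end{enumerate}
In particular, neither direction of the Malcev correspondence extends to almost complete objects by a functor that preserves underlying sets.
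\end{theorem}

\begin{proof}
(1) Since projections are homomorphisms, the Lie algebra of a product is the product of the Lie algebras. For a $\Q$-vector space $A$, the group law $A\times A\to A$ is then a Lie homomorphism. So the two additions on $A$ agree and the bracket vanishes.

The kernel of $\Heis\to\Q^2$ is $\Q z$. Hence $u,v,z$ form a basis of the Lie algebra of $\Heis$, and $[u,v]=\kappa z$ for some $\kappa\in\Q$. The element $z$ is central in it, by the previous paragraph. We suppose that $\kappa\neq0$ and derive a contradiction.

In the Lie algebra of $\Q[[x]]\rtimes\Q$, where $q$ acts by $e^{qx}$, the subgroup $\Q[[x]]$ is an ideal. So the bracket of $\theta$ with the constant series $1$ is a series $p(x)$. Any element $m$ of an $x$-adically complete $\Q[[x]]$-module $M$ defines a homomorphism $\Q[[x]]\rtimes\Q\to M\rtimes\Q$. Therefore
\[
[\theta,m]=p(x)\,m\qquad\text{in } M\rtimes\Q\ .
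\]
For $M=\Q[x]/(x^2)$, this group is $\Heis$, with $u=\theta$, $v=1$ and $z=x$. Thus $p(x)\equiv\kappa x$ modulo $x^2$.

In $G_c$, any two elements $m_1\in M_1$ and $m_2\in M_2$ are the images of $u$ and $v$ under a homomorphism from $\Heis$. So $[m_1,m_2]=\kappa\,c(m_1,m_2)$, and the Jacobi identity gives
\begin{equation}\label{eq:Jacobi}
[\theta,c(m_1,m_2)]=c\big([\theta,m_1],m_2\big)+c\big(m_1,[\theta,m_2]\big)\ .
\end{equation}
Take $m_1=m_2=1$. In case (I), this reads $p(x+y)=p(x)+p(y)$, so that $p(x)=\kappa x$. In case (II), it then reads
\[
0=\kappa\,(x\otimes1-1\otimes x)\qquad\text{in }\Q[[x]]\otimes_\Lambda\Q[[x]]\ .
\]
Passing to fields of fractions, we find that $x$ is a quotient of two elements of $\Lambda$. This contradicts the linear independence of the series $e^{qx}$ and $xe^{qx}$, for $q\in\Q$.

\medskip
(2) As before, the group law of an abelian Lie algebra is its addition. In the Heisenberg Lie algebra, with $z=[u,v]$, the line $\Q z$ is a central subgroup and $(u,v)=\kappa z$ for some $\kappa\in\Q$. By naturality, $(qu,q'v)=\kappa qq'z$. So the group is abelian unless $\kappa\neq0$, which we now assume.

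Let $\theta$ act on $M$ by multiplication by $x$, and form the Lie algebra $M\rtimes\Q\theta$. The same naturality argument shows that conjugation by $\theta$ acts on $M$ by a universal series $p(x)\equiv1+\kappa x$ modulo $x^2$.

Let $\g_c\coloneqq(M_1\oplus M_2\oplus M_3)\rtimes\Q\theta$, where $c$ gives the only non-zero bracket among the $M_i$. In case (I), we let $\theta$ act by $x$, $y$ and $x+y$. In case (II), we take the tensor product over $\Q[x]$ instead of $\Lambda$, and we let $\theta$ act by $x$, $-x$ and $0$. Both Lie algebras are almost complete, and $(m_1,m_2)=\kappa\,c(m_1,m_2)$ in their groups.

Conjugation by $\theta$ preserves commutators. In case (I), this gives $p(x+y)=p(x)p(y)$, so that $p(x)=e^{\kappa x}$. In case (II), it gives
\[
e^{\kappa x}\otimes e^{-\kappa x}=1\otimes1\qquad\text{in }\Q[[x]]\otimes_{\Q[x]}\Q[[x]]\ .
\]
This forces $e^{\kappa x}$ to be a rational function of $x$, which it is not.
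\end{proof}

Recall that integration satisfies $\pi_1\RR(\g)\cong H_1(\g)$, naturally in $\g$ \cite{Ber15}, \cite[Section~6.1]{RNV20}. By point (2), no extension of $\RR$ to almost complete Lie algebras retains this property. By point (1), no functor $\lambda$ from local spaces to $\sLi$-algebras, complete or not, admits a natural bijection $\pi_1X\cong H_1(\lambda X)$ and agrees with the usual models on nilpotent spaces.

\subsection{Homotopy theories}
Let $\mathcal S_\Q$ be the $\infty$-category of pointed connected local spaces. Let $\mathcal L$ be the $\infty$-category of differential graded Lie algebras over $\Q$ in non-negative degrees, with quasi-isomorphisms inverted. We denote by $\mathfrak a$ the one-dimensional Lie algebra in degree $0$.

\begin{theorem}\label{thm:noQuillen}
There is no fully faithful functor $\Phi\colon\mathcal S_\Q\to\mathcal L$ whose essential image contains $\mathfrak a$.
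\end{theorem}

\begin{proof}
Let $C\coloneqq K(\Q,1)$ be the localization of the circle, so that $\Map(C,X)\simeq\Omega X$ in $\mathcal S_\Q$. Since $\mathfrak a$ is free on one generator, we have $\pi_i\Map(\mathfrak a,\g)\cong H_i(\g)$. Moreover, mapping spaces into a Lie algebra concentrated in degree $0$ are discrete.

Suppose that $\Phi(P)\simeq\mathfrak a$. Then $\Omega P\simeq\Map(\Phi C,\mathfrak a)$ is discrete, so $P\simeq K(\Pi,1)$ for some group $\Pi$. This group is non-trivial, because $\mathfrak a$ has more than one endomorphism. For any almost complete group $G$, the space
\[
\Map\big(\mathfrak a,\Phi K(G,1)\big)\simeq\Hom(\Pi,G)
\]
is discrete. So $\Phi K(G,1)$ is an ordinary Lie algebra with underlying set $\Hom(\Pi,G)$.

The Lie algebra $\Phi C$ is non-zero, again by counting endomorphisms. An injection $\mathfrak a\to\Phi C$ induces an injection
\[
\Pi\cong\pi_0\Map(C,P)\longrightarrow\pi_0\Map(C,C)\cong\Q\ .
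\]
This is the map induced on fundamental groups by the corresponding map $P\to C$. Its image is stable under multiplication by $\Q$, so it is bijective. Hence $\Pi\cong\Q$, and $\Hom(\Pi,G)\cong\pi_0\Map(C,K(G,1))\cong G$.

We have obtained a natural Lie algebra structure on the underlying set of every almost complete group. By Theorem~\ref{thm:noMalcev}, it is abelian on $\Heis$. So multiplication by $-1$ is a Lie endomorphism of $\Heis$, and it is a group endomorphism because $\Phi$ is full.

Every element of $\Heis$ lies in a subgroup isomorphic to $\Q$, on which multiplication by $-1$ is the inversion. So the inversion of $\Heis$ is a homomorphism. This is absurd, since $\Heis$ is not abelian.
\end{proof}

The algebra $\mathfrak a$ is local with respect to isomorphisms of Chevalley--Eilenberg homology, because maps into it compute cohomology with trivial coefficients. So the theorem applies to the Bousfield localization of $\mathcal L$ at these maps, and to every weaker one. Under the bar-cobar adjunction, that localization is the homotopy theory of connected cocommutative differential graded coalgebras up to quasi-isomorphism, considered in \cite{Nei78}. Its equivalence with the rational homotopy theory of nilpotent spaces therefore has no extension to all connected spaces.

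\begin{thebibliography}{BFMT20}

\bibitem[APS75]{APS75} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry II}, Math. Proc. Cambridge Philos. Soc. \textbf{78} (1975).

\bibitem[Ber15]{Ber15} A.~Berglund, \emph{Rational homotopy theory of mapping spaces via Lie theory for $L_\infty$-algebras}, Homology Homotopy Appl. \textbf{17} (2015).

\bibitem[BR10]{BR10} K.~Bou-Rabee, \emph{Parasurface groups}, Pacific J. Math. \textbf{248} (2010).

\bibitem[Bou75]{Bou75} A.~K. Bousfield, \emph{The localization of spaces with respect to homology}, Topology \textbf{14} (1975).

\bibitem[BG76]{BG76} A.~K. Bousfield and V.~K.~A.~M. Gugenheim, \emph{On PL de Rham theory and rational homotopy type}, Mem. Amer. Math. Soc. \textbf{8} (1976), no.~179.

\bibitem[BK72]{BK72} A.~K. Bousfield and D.~M. Kan, \emph{Homotopy limits, completions and localizations}, Lecture Notes in Math. 304, Springer, 1972.

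\bibitem[BFMT20]{BFMT20} U.~Buijs, Y.~F\'elix, A.~Murillo and D.~Tanr\'e, \emph{Lie models in topology}, Progress in Math. 335, Birkh\"auser, 2020.

\bibitem[CK02]{CK02} J.~C. Cha and K.~H. Ko, \emph{Signatures of links in rational homology spheres}, Topology \textbf{41} (2002).

\bibitem[CO20]{CO20} J.~C. Cha and K.~E. Orr, \emph{Transfinite Milnor invariants for 3-manifolds}, arXiv:2002.03208.

\bibitem[COT03]{COT03} T.~D. Cochran, K.~E. Orr and P.~Teichner, \emph{Knot concordance, Whitney towers and $L^2$-signatures}, Ann. of Math. \textbf{157} (2003).

\bibitem[FFM24]{FFM24} Y.~F\'elix, M.~Fuentes and A.~Murillo, \emph{A Lie characterization of the Bousfield--Kan $\Q$-completion and $\Q$-good spaces}, arXiv:2407.02812.

\bibitem[Get09]{Get09} E.~Getzler, \emph{Lie theory for nilpotent $L_\infty$-algebras}, Ann. of Math. \textbf{170} (2009).

\bibitem[Gol26]{Gol26} N.~Golub, \emph{Wedges, rational completion and $\Q$-bad spaces}, arXiv:2610.12255.

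\bibitem[IM19]{IM19} S.~O. Ivanov and R.~Mikhailov, \emph{A finite $\Q$-bad space}, Geom. Topol. \textbf{23} (2019).

\bibitem[IMZ20]{IMZ20} S.~O. Ivanov, R.~Mikhailov and A.~Zaikovskii, \emph{Homological properties of parafree Lie algebras}, J. Algebra \textbf{560} (2020).

\bibitem[Lab67]{Lab67} J.~P. Labute, \emph{Classification of Demushkin groups}, Canad. J. Math. \textbf{19} (1967).

\bibitem[Lev69]{Lev69} J.~Levine, \emph{Knot cobordism groups in codimension two}, Comment. Math. Helv. \textbf{44} (1969).

\bibitem[LV12]{LV12} J.-L. Loday and B.~Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Lyn50]{Lyn50} R.~C. Lyndon, \emph{Cohomology theory of groups with a single defining relation}, Ann. of Math. \textbf{52} (1950).

\bibitem[Man06]{Man06} M.~A. Mandell, \emph{Cochains and homotopy type}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{103} (2006).

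\bibitem[Nei78]{Nei78} J.~Neisendorfer, \emph{Lie algebras, coalgebras and rational homotopy theory for nilpotent spaces}, Pacific J. Math. \textbf{74} (1978).

\bibitem[Qui69]{Qui69} D.~Quillen, \emph{Rational homotopy theory}, Ann. of Math. \textbf{90} (1969).

\bibitem[RNV20]{RNV20} D.~Robert-Nicoud and B.~Vallette, \emph{Higher Lie theory}, arXiv:2010.10485.

\bibitem[Sul77]{Sul77} D.~Sullivan, \emph{Infinitesimal computations in topology}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{47} (1977).

\bibitem[Tri69]{Tri69} A.~G. Tristram, \emph{Some cobordism invariants for links}, Proc. Cambridge Philos. Soc. \textbf{66} (1969).

\end{thebibliography}

\end{document}
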